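\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.7cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lim}{Lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
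\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bip}[2]{\big\langle #1\,\big|\,#2\big\rangle}

\begin{document}

\title{Quasi-Classical Dynamics at the Level of Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-classical limit, state-valued measures, Nelson model, Pauli-Fierz model, polaron.}

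\begin{abstract}
Correggi, Falconi and Olivieri showed that particles coupled to a highly excited bosonic field obey, in the quasi-classical limit, a Schr\"odinger equation driven by a free classical field. We give a short proof of their theorem, under the same hypotheses, for the Nelson, Pauli-Fierz and polaron models at once. The rescaled fields are diagonalized on a limit Hilbert space, where the result follows from a Duhamel formula for wave functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Result}

The subject of this paper is the evolution of finitely many quantum particles coupled to a bosonic field with a number of excitations of order $1/\eps$. As $\eps\to0$ the field turns into a classical random environment, which acts on the particles and feels no reaction from them. For general initial states, possibly entangled, this is the main theorem of Correggi, Falconi and Olivieri \cite[Theorem 1.6]{CFO}.\footnote{Statements of \cite{CFO} are numbered as in the arXiv version.} Our purpose is to give it a simpler proof.

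The only earlier proof we know of is the original one, whose scheme is also followed in \cite{CFM} for spin-boson systems. It extends the infinite dimensional semiclassical analysis of \cite{AN08,AN11,Fal18} to operator-valued symbols, extracts a subsequence converging at all times, derives a transport equation for the limit measures, and shows that this equation has a unique solution. The two singular models further require a calculus for gradient terms and operator estimates taken from other works, such as the pull-through formula. None of these steps appears below. We pass to the limit in the wave functions, and introduce measures only to read off the answer. Apart from the definition of the Hamiltonians and textbook facts, the one result we quote is Kisy\'nski's theorem on time-dependent quadratic forms, which serves to define the effective dynamics.

The rest of this section contains the setting, the statement and an outline of the argument. The limit Hilbert space is built in \S\ref{sec:limit}. In \S\ref{sec:evolutions} we collect what is needed about the effective and microscopic evolutions, and in \S\ref{sec:evolved} we compare the two. The theorem is deduced in \S\ref{sec:conclusion}.

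\subsection{Notation and Quasi-Classical States}

The particle space is $\HH=L^2(\R^{dN})$. The field space $\mathscr{K}_\eps$, $\eps\in(0,1)$, is the symmetric Fock space over a separable Hilbert space $\hh$, with $[a_\eps(f),a_\eps^\dagger(g)]=\eps\ip{f}{g}$. Inner products are antilinear on the left, and $\dG_\eps$ is $\eps$ times the usual second quantization. We set
\[
\NN_\eps:=\dG_\eps(1),\qquad \varphi_\eps(f):=a^\dagger_\eps(f)+a_\eps(f),\qquad W_\eps(\eta):=e^{i\varphi_\eps(\eta)} .
\]
Recall that $a^\#_\eps(f)$ shifts $\NN_\eps$ by $\pm\eps$ and that
\begin{equation}\label{eq:fock}
\|a^\#_\eps(f)\xi\|\leq\|f\|\,\|(\NN_\eps+1)^{1/2}\xi\| .
\end{equation}
Operators on $\HH$ are written in calligraphic letters, and tensor factors equal to the identity are omitted. Constants $C$ never depend on $\eps$.

A \emph{state-valued measure} $\diff\mm=\gamma\,\diff\mu$ is given by a finite Borel measure $\mu$ on $\hh$ and a measurable function $\gamma$ from $\hh$ to the density matrices on $\HH$. Its Fourier transform is
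\[
\widehat\mm(\eta):=\int_\hh\diff\mu(z)\,\gamma(z)\,e_\eta(z),\qquad e_\eta(z):=e^{2i\Re\ip{\eta}{z}} .
\]
It determines $\mm$, because complex Borel measures on a separable Hilbert space are determined by their Fourier transforms.

\begin{definition}[Quasi-classical convergence \cite{CFO}]\label{def:qc}\mbox{}\\
Let $\eps_n\to0$ and let $\Gamma_{\eps_n}$ be density matrices on $\HH\otimes\mathscr{K}_{\eps_n}$. We write $\Gamma_{\eps_n}\to\mm$ if
\begin{equation}\label{eq:qc}
\Tr\big(\Gamma_{\eps_n}\,\cB\otimes W_{\eps_n}(\eta)\big)\longrightarrow\tr_\HH\big(\widehat\mm(\eta)\cB\big)
\end{equation}
for every $\eta\in\hh$ and every compact operator $\cB$ on $\HH$.
\end{definition}

The limit may have mass $\mu(\hh)<1$, since the particles can escape to infinity.

\subsection{The Three Models}\label{sec:models}

In each case the Hamiltonian is
\[
H_\eps=\cK_0+F_\eps+V_\eps,\qquad F_\eps:=\nu(\eps)\,\dG_\eps(\omega),
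\]
with $\cK_0$ self-adjoint and bounded from below, $\omega\geq0$ self-adjoint on $\hh$, and $\nu(\eps)>0$. We put $\cS:=(\cK_0+c)^{1/2}$, with $c$ such that $\cS\geq1$.

\subsubsection*{Nelson model} Here $\cK_0$ is arbitrary and $V_\eps=\sum_{j}\varphi_\eps(\lambda(x_j))$, with $\lambda\in L^\infty(\R^d;\hh)$. The operator $H_\eps$ is essentially self-adjoint on the vectors of $\dom(\cK_0)\cap\dom(F_\eps)$ with finitely many bosons \cite[Theorem 3.1]{Fal15}.

\subsubsection*{Pauli-Fierz model} Here $\cK_0=-\Delta+\cW_1+\cW_2$ is a form sum, where the potentials satisfy $0\leq\cW_1\in L^1_{\rm loc}$ and $\cW_2(1-\Delta)^{-1/2}$ is bounded. Thus $\nabla\cS^{-1}$ is bounded. The vector potential is $\bm A_\eps(x)=\varphi_\eps(\bm\lambda(x))$, where $\nabla\cdot\bm\lambda=0$ and the components of $\omega^{\pm1/2}\bm\lambda$ belong to $L^\infty(\R^d;\hh)$. The Hamiltonian is $\sum_j(-i\nabla_j+\bm A_\eps(x_j))^2+\cW_1+\cW_2+F_\eps$. By the gauge condition,
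\[
V_\eps=\sum_{j}\big(-2i\bm A_\eps(x_j)\cdot\nabla_j+\bm A_\eps(x_j)^2\big).
\]

\subsubsection*{Polaron} Here $\cK_0$ is as in the previous model, $\hh=L^2(\R^d)$ and $\omega=1$. Formally $V_\eps=\sum_j\varphi_\eps(\phi(x_j))$, with $\phi(x;k)=\alpha e^{-ik\cdot x}|k|^{-(d-1)/2}$ and $\alpha\in\R$. Following \cite{LY}, this means the quadratic form
\[
V_\eps=\sum_j\Big(\varphi_\eps(\phi_<(x_j))+\big[\nabla_j,\varphi_\eps(\bm g(x_j))\big]\Big),\qquad
\phi_<:=\one_{|k|\leq1}\phi,\quad \bm g:=\frac{ik}{|k|^{2}}\one_{|k|>1}\phi ,
\]
where the commutator includes a scalar product. Both $\phi_<$ and the components of $\bm g$ belong to $L^\infty(\R^d;\hh)$.

\medskip
In the last two models, which we call \emph{singular}, $H_\eps$ is the operator associated with its quadratic form $q_\eps$. This form is closed and bounded from below on $\QQ_\eps:=\dom(\cS)\cap\dom(F_\eps^{1/2})$.\footnote{For the Pauli-Fierz model, $\bm A_\eps$ is $F_\eps^{1/2}$-bounded, so $\nabla_j$ is controlled by $-i\nabla_j+\bm A_\eps(x_j)$ and $F_\eps^{1/2}$, while $\cW_2$ is infinitesimally form bounded. For the polaron, splitting $\phi$ at a large radius makes $\bm g$ as small as desired.}

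To handle the three models together we introduce two weights:
\[
(\cL,\cM):=(1,1)\ \text{ (Nelson)},\qquad (1,\cS)\ \text{ (Pauli-Fierz)},\qquad(\cS,\cS)\ \text{ (polaron)}.
\]
Then in all cases
\begin{equation}\label{eq:structure}
\cL^{-1}V_\eps\cM^{-1}\ \text{ is a finite sum of terms }\ \cA\,\varphi_\eps(g_1(x))\cdots\varphi_\eps(g_k(x))\,\cA' ,
\end{equation}
with $k\in\{1,2\}$, $\cA,\cA'$ bounded on $\HH$, and $g_i\in L^\infty(\R^{dN};\hh)$. The classical interaction $\cV(z)$, $z\in\hh$, is obtained from $V_\eps$ by replacing every $\varphi_\eps(f)$ with $2\Re\ip{f}{z}$.

\subsection{Main Result}

We assume throughout that $\eps\nu(\eps)\to\nu\in\{0,1\}$, and put $\cV_t(z):=\cV(e^{-it\nu\omega}z)$. Let $\hh_0$ be $\dom(\omega^{1/2})$, with its graph norm, for the Pauli-Fierz model with $\nu=1$. Let $\hh_0:=\hh$ in all other cases. For $z\in\hh_0$ we denote by $\cU_t(z)$ the propagator of $\cK_0+\cV_t(z)$ from time $0$ to time $t$ (see Lemma \ref{lem:effective}).

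The hypotheses on the initial density matrices $\Gamma_\eps$ are those of \cite{CFO}:
\begin{gather}
\Tr\big(\Gamma_\eps(\NN_\eps+1)^\delta\big)\leq C\quad\text{for some }\delta>0,\tag{A1}\label{A1}\\
\Tr\big(\Gamma_\eps(\cK_0+\dG_\eps(\omega))\big)\leq C.\tag{A1$'$}\label{A1p}
\end{gather}

\begin{thm}[Quasi-classical evolution]\label{thm:main}\mbox{}\\
Assume \eqref{A1} and, for the singular models, \eqref{A1p}. Let $\Gamma_\eps(t):=e^{-itH_\eps}\Gamma_\eps e^{itH_\eps}$.
\begin{enumerate}
\item[(i)] Every sequence $\eps_n\to0$ has a subsequence along which $\Gamma_{\eps_n}$ converges to a state-valued measure.
\item[(ii)] If $\Gamma_{\eps_n}\to\mm$, with $\diff\mm=\gamma\,\diff\mu$, then $\mu$ is carried by $\hh_0$ and $\Gamma_{\eps_n}(t)\to\mm_t$ for every $t\in\R$. Here $\mm_t$ is the image of $\cU_t(z)\gamma(z)\cU_t(z)^\dagger\,\diff\mu(z)$ under $z\mapsto e^{-it\nu\omega}z$, that is,
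\begin{equation}\label{eq:mt}
\widehat\mm_t(\eta)=\int_\hh\diff\mu(z)\;\cU_t(z)\gamma(z)\cU_t(z)^\dagger\,e_\eta(e^{-it\nu\omega}z).
\end{equation}
\end{enumerate}
\end{thm}

\begin{corollary}[Bounded observables]\label{cor:bounded}\mbox{}\\
If in addition $\mu(\hh)=1$, then at every time the convergence in (ii) holds with $\cB$ in \eqref{eq:qc} any bounded operator.
\end{corollary}

\begin{remark}[Comparison with \cite{CFO}]\mbox{}\\
Theorem \ref{thm:main} is \cite[Theorem 1.6]{CFO}, and loss of mass is allowed in it. The statement on product states \cite[Corollary 1.14]{CFO} is the case of constant $\gamma$ and $\eta=0$. In \cite[Corollary 1.7]{CFO} the conclusion of Corollary \ref{cor:bounded} is obtained from a compactness condition on the evolved states, which is therefore not needed. We do not discuss the separate theorem on Wick observables \cite[Theorem 1.16]{CFO}.
\end{remark}

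\subsection{Outline of the Proof and Its Sources}

On sequences of vectors with $\NN_{\eps_n}$ bounded, the creation and annihilation operators are bounded and commute in the limit. The spectral theorem turns them into multiplication operators, and a sequence of states then defines a wave function $u(z)\in\HH$ depending on the classical field $z$. Freezing $z$ at finitely many values in Duhamel's formula shows that $u_t(z)=\cU_t(z)u_0(z)$. This identity is linear in the initial vector, so cutoffs are removed by continuity and the mass lost at infinity plays no role. The only information needed on the microscopic flow comes from energy conservation and Gronwall's lemma.

Several of these ideas have a history. Comparing wave functions through Duhamel's formula is Hepp's method \cite{Hepp}. It was applied to partially classical limits with coherent initial data in \cite{GNV,FS,CCFO}. Macroscopic observables that commute in the limit and drive a quantum system are familiar from mean-field theory \cite{Bona}. Limits of dynamics on spaces of sequences are studied in general in \cite{LSW}. The cutoff in the number operator comes from \cite{AN11}, and estimates of the type of Lemma \ref{lem:apriori} appear in \cite{Fal13,FS,CCFO,AFH}. Our contribution is the joint diagonalization of the limit fields as a way to extend Hepp's comparison to arbitrary states.

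\section{Diagonalizing the Field in the Limit}\label{sec:limit}

From now on a sequence $\eps_n\to0$ is fixed, the index $\eps_n$ is shortened to $n$, and $\nu_n:=\eps_n\nu(\eps_n)$. Let $\FF_n:=\mathscr{K}_n\otimes\ell^2$, with all operators acting trivially on $\ell^2$. By purification, every density matrix on $\HH\otimes\mathscr{K}_n$ is the partial trace of a unit vector of $\HH\otimes\FF_n$, so it suffices to study vectors.

Fix a free ultrafilter on $\N$, and let $\Lim$ be the limit along it. Every bounded numerical sequence has such a limit, and the sequence converges if this limit does not depend on the ultrafilter. The bounded sequences $\xi_n\in\FF_n$, modulo those with $\Lim\|\xi_n\|=0$, form a Hilbert space $\FF$ with inner product
\[
\bip{[\xi_n]}{[\xi'_n]}:=\Lim\ip{\xi_n}{\xi_n'} .
\]
This is the ultraproduct of the $\FF_n$ (see, \emph{e.g.}, \cite{Hei}). Uniformly bounded sequences of operators act on it termwise. The rule $\psi\otimes[\xi_n]\mapsto[\psi\otimes\xi_n]$ identifies $\HH\otimes\FF$ with a closed subspace of the ultraproduct of the $\HH\otimes\FF_n$.

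We call a sequence \emph{truncated at $R$} if $\xi_n=\one_{\NN_n\leq R}\,\xi_n$ for all $n$, and \emph{truncated} if this holds for some $R$. For $R\in\N$, let $\FF^R$ consist of the classes that have a representative truncated at $R'$ for every $R'>R$. It is closed, being the intersection of the ranges of the projections $[\one_{\NN_n\leq R'}]$. Let $\FF^\infty$ be the closure of $\bigcup_R\FF^R$. For $\xi\in\FF^R$ and $f\in\hh$, set
\[
a^\#(f)\xi:=[a^\#_n(f)\xi_n],\qquad(\xi_n)\text{ a truncated representative of }\xi .
\]
By \eqref{eq:fock} this does not depend on the representative and is bounded in $\xi$ and $f$. Since $\eps_n\to0$, the result lies in $\FF^R$ again.

\begin{proposition}[Spectral representation]\label{prop:spectral}\mbox{}\\
There are finite Borel measures $\rho_\beta$ on $\hh$, each with bounded support, and a unitary identification
\[
\FF^\infty=\bigoplus_\beta L^2(\hh,\rho_\beta)
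\]
such that each summand lies in some $\FF^R$, and on it $a(f)$ and $a^\dagger(f)$ are the multiplications by $\ip{f}{z}$ and $\ip{z}{f}$. If $\eta_n\to\eta$ in $\hh$, then $[W_n(\eta_n)]$ acts on $\FF^\infty$ as the multiplication by $e_\eta$.
\end{proposition}

\begin{proof}
On $\FF^R$ the bounded operators $a(f)$ and $a^\dagger(f)$ are adjoint to each other. They all commute, since $\eps_n\ip{f}{g}\to0$. If $(f_k)$ is an orthonormal basis of $\hh$, the identity $\sum_ka_n^\dagger(f_k)a_n(f_k)=\NN_n$ gives
\begin{equation}\label{eq:ball}
\sum_{k\leq m}a^\dagger(f_k)a(f_k)\leq R\quad\text{on }\FF^R,\text{ for every }m.
\end{equation}
Decompose each $\FF^R\ominus\FF^{R-1}$ (with $\FF^{-1}:=\{0\}$) into cyclic subspaces for the commuting normal operators $a(f_k)$. By the spectral theorem each of these is $L^2(\rho)$, for a finite Borel measure $\rho$ on $\mathbb{C}^\N$, with $a(f_k)$ the multiplication by the $k$-th coordinate. By \eqref{eq:ball}, $\rho$ is carried by the ball of radius $\sqrt R$ in $\ell^2\simeq\hh$. The formula for $a^\#(f)$ follows by linearity and continuity in $f$.

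Now let $(\xi_n)$ be truncated at $R$. By \eqref{eq:fock}, $\|\varphi_n(\eta)^k\xi_n\|\leq(2\|\eta\|)^k(R+k)^{k/2}\|\xi_n\|$. The exponential series of $W_n(\eta)\xi_n$ thus converges uniformly in $n$, and its class is $e_\eta[\xi_n]$. The Weyl relations and \eqref{eq:fock} also give
\begin{equation}\label{eq:weyl}
\big\|(W_n(\eta')-W_n(\eta))\xi_n\big\|\leq\big(2\sqrt{R+1}+\|\eta\|\big)\|\eta'-\eta\|\,\|\xi_n\| ,
\end{equation}
so $\eta$ may be replaced by $\eta_n$. The claim extends to $\FF^\infty$ by density.
\end{proof}

Our limit space is
\[
\EE:=\HH\otimes\FF^\infty=\bigoplus_\beta L^2(\hh,\rho_\beta;\HH).
\]
Given a bounded sequence $\Psi_n\in\HH\otimes\FF_n$, we call the orthogonal projection of $[\Psi_n]$ onto $\EE$ its \emph{limit wave function}. We say that the sequence is \emph{tight} if $\sup_n\|\one_{\NN_n>R}\Psi_n\|\to0$ as $R\to\infty$.

A vector $u=(u_\beta)\in\EE$ has countably many nonzero components. It defines a state-valued measure $\diff\mm_u=\gamma_u\,\diff\mu_u$ through
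\[
\diff\mu_\beta:=\|u_\beta(z)\|^2\diff\rho_\beta,\qquad\mu_u:=\sum_\beta\mu_\beta,\qquad
\gamma_u:=\sum_\beta\frac{\diff\mu_\beta}{\diff\mu_u}\,\frac{|u_\beta\rangle\langle u_\beta|}{\|u_\beta\|^2},
\]
where terms with $u_\beta(z)=0$ are dropped. For every bounded, strongly measurable operator-valued function $\cA(z)$,
\begin{equation}\label{eq:measure}
\ip{u}{\cA(\cdot)u}=\int_\hh\diff\mu_u(z)\,\tr_\HH\big(\gamma_u(z)\cA(z)\big).
\end{equation}

\begin{proposition}[Limits of expectation values]\label{prop:expect}\mbox{}\\
Let $u$ be the limit wave function of $(\Psi_n)$.
\begin{enumerate}
\item[(a)] If $(\Psi_n)$ is tight, $\cB$ is compact and $\eta_n\to\eta$, then
$\Lim\ip{\Psi_n}{\cB\otimes W_n(\eta_n)\Psi_n}=\ip{u}{\cB e_\eta u}$.
\item[(b)] If $\ip{\Psi_n}{\dG_n(\omega)\Psi_n}\leq C$, then each $u_\beta$ vanishes $\rho_\beta$-a.e.\ outside $\dom(\omega^{1/2})$.
\end{enumerate}
\end{proposition}

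\begin{proof}
(a) It is enough to take $\cB=|\psi\rangle\langle\psi'|$. By tightness the partial inner products $\ip{\psi}{\Psi_n}_\HH\in\FF_n$ define a vector of $\FF^\infty$. Testing against $\FF^\infty$ shows that this vector is $\ip{\psi}{u}_\HH$. The same holds for $\psi'$, and Proposition \ref{prop:spectral} gives the claim.

(b) Let $\omega_\Lambda:=\min(\omega,\Lambda)$ and $h_k:=\omega_\Lambda^{1/2}f_k$, with $(f_k)$ an orthonormal basis. Then $\sum_k\|a_n(h_k)\Psi_n\|^2\leq C$. Moving $a_n(h_k)$ onto a truncated test vector shows that $(a_n(h_k)\Psi_n)$ has limit wave function $\ip{h_k}{z}u$. Projections decrease norms, so summing over $k$ yields
\[
\int\diff\rho_\beta(z)\,\|\omega_\Lambda^{1/2}z\|^2\|u_\beta(z)\|^2\leq C .
\]
Let $\Lambda\to\infty$.
\end{proof}

We finally identify the limit of $V_n(s):=e^{isF_n}V_ne^{-isF_n}$. This operator has the form \eqref{eq:structure} with $e^{is\nu_n\omega}g_i$ in place of $g_i$. In the same way, $\cV_s(z)$ has form factors $e^{is\nu\omega}g_i$.

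\begin{lemma}[Limit of the interaction]\label{lem:interaction}\mbox{}\\
Let $(\xi_n)$ be a truncated representative of $\xi\in L^2(\rho_\beta)$, and let $\psi:[0,t]\to\dom(\cM)$ be continuous in the graph norm. Then the functions $s\mapsto\cL^{-1}V_n(s)\,\psi(s)\otimes\xi_n$ are uniformly bounded and equicontinuous. For each $s$, their class is the element $z\mapsto\xi(z)\,\cL^{-1}\cV_s(z)\psi(s)$ of $L^2(\rho_\beta;\HH)$.
\end{lemma}

\begin{proof}
By \eqref{eq:structure} it suffices to compare, for $\chi\in\HH$, the vectors
\[
\varphi_n(g_1(x))\cdots\varphi_n(g_k(x))\,\chi(x)\,\xi_n\qquad\text{and}\qquad\xi(z)\,\chi(x)\prod_{i}2\Re\ip{g_i(x)}{z}.
\]
Both are real-linear in $\chi$ and in each $g_i$. By \eqref{eq:fock} and the boundedness of the support of $\rho_\beta$, their squared norms are at most
\[
C\int\diff x\,|\chi(x)|^2\prod_i\|g_i(x)\|^2 .
\]
By dominated convergence they are therefore continuous, uniformly in $n$, under convergence of $\chi$ in $\HH$ and bounded pointwise convergence of the $g_i$. This gives the equicontinuity, because $(\nu_n)$ is bounded and $e^{is\omega}$ is strongly continuous. It also lets us replace $\nu_n$ by $\nu$, and then each $e^{is\nu\omega}g_i$ by a function with finitely many values. For such functions, the class of the first vector equals the second by Proposition \ref{prop:spectral}.
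\end{proof}

\begin{remark}[Approximation of form factors]\mbox{}\\
The $g_i$ are approximated only after multiplication by a fixed $\chi$. A uniform approximation by finitely valued functions, as stated in \cite[Corollary 2.8]{CFO}, is not available in general: the range of $x\mapsto\lambda_0(k)e^{-ik\cdot x}$ is not relatively compact in $L^2(\R^d)$ unless $\lambda_0=0$.
\end{remark}

\section{The Effective and Microscopic Evolutions}\label{sec:evolutions}

We begin with the effective dynamics. From \eqref{eq:structure},
\begin{equation}\label{eq:lipschitz}
\big\|\cL^{-1}\big(\cV_s(z)-\cV_s(z')\big)\cM^{-1}\big\|\leq C(1+\|z\|+\|z'\|)\,\|z-z'\| .
\end{equation}
For the singular models we use the following classical result \cite[Theorem 8.1]{Kis}; see also \cite{BLP} and \cite[Theorem A.1]{DJ}.

\begin{thm}[Kisy\'nski]\label{thm:kis}\mbox{}\\
Let $\cH_t$, for $t$ in a compact interval, be self-adjoint operators with form domain $\dom(\cS)$. Suppose that $\kappa^{-1}\cS^2\leq\cH_t\leq\kappa\cS^2$ for some $\kappa>0$, and that $t\mapsto\cS^{-1}\cH_t\cS^{-1}$ is $C^1$ in norm. Then there is a unique unitary propagator $\cU_{t,s}$ such that, for $\psi\in\dom(\cS)$, the function $\psi(t)=\cU_{t,s}\psi$ is continuous in $\dom(\cS)$, is $C^1$ in the dual space $\dom(\cS)^*$, and solves $i\dot\psi=\cH_t\psi$.
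\end{thm}

\begin{lemma}[Effective propagator]\label{lem:effective}\mbox{}\\
For $z\in\hh_0$ the operators $\cK_0+\cV_t(z)$ generate a unitary propagator. If $\psi\in\dom(\cM)$, then $t\mapsto\cU_t(z)\psi$ is continuous in $\dom(\cM)$ and is a $C^1$ solution of the Schr\"odinger equation in $\dom(\cK_0)^*$. For bounded $t$ and for $z,z'$ in a bounded subset of $\hh_0$,
\begin{equation}\label{eq:effective}
\|\cM\,\cU_t(z)\psi\|\leq C\|\cM\psi\|,\qquad\|(\cU_t(z)-\cU_t(z'))\psi\|^2\leq C\|z-z'\|_\hh\,\|\cM\psi\|^2 .
\end{equation}
In particular, $z\mapsto\cU_t(z)$ is strongly Borel measurable.
\end{lemma}

\begin{proof}
In the Nelson model $\cV_t(z)$ is bounded and norm continuous in $t$, and everything follows from the Dyson series and \eqref{eq:lipschitz}.

In the singular models $\pm\cV_t(z)\leq\frac12\cS^2+C\|z\|^2$. Moreover $\cS^{-1}\cV_t(z)\cS^{-1}$ is $C^1$ in norm, with derivative bounded in terms of $\|z\|_{\hh_0}$. This is clear if $\nu=0$ or $\omega=1$. In the remaining case, write
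\[
\ip{\bm\lambda(x)}{e^{-it\omega}z}=\bip{(1+\omega)^{1/2}\bm\lambda(x)}{e^{-it\omega}(1+\omega)^{-1/2}z}
\]
and note that $(1+\omega)^{-1/2}z\in\dom(\omega)$. Hence Theorem \ref{thm:kis} applies to $\cH_t=\cK_0+\cV_t(z)+c'$, for $c'$ large.

Along a solution, $E(t):=\ip{\psi(t)}{\cH_t^{-1}\psi(t)}$ satisfies
\[
|\dot E|=\big|\ip{\cH_t^{-1}\psi}{\dot\cH_t\cH_t^{-1}\psi}\big|\leq CE .
\]
So the propagator is bounded on $\dom(\cS)^*$, and by duality on $\dom(\cS)$. This is the first bound in \eqref{eq:effective}. By that bound and \eqref{eq:lipschitz}, the time derivative of $\ip{\cU_t(z')\psi}{\cU_t(z)\psi}$ has modulus at most $C\|z-z'\|\,\|\cM\psi\|^2$, which gives the second.
\end{proof}

We turn to the microscopic dynamics, in the interaction picture of the field:
\[
\tPsi_n(s):=e^{isF_n}e^{-isH_n}\Psi_n .
\]
A bounded sequence $(\Psi_n)$ is called \emph{regular} if it is truncated and, in the singular models, the expectations $\ip{\Psi_n}{(\cS^2+\dG_n(\omega))\Psi_n}$ are bounded.

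\begin{lemma}[A priori bounds]\label{lem:apriori}\mbox{}\\
If $(\Psi_n)$ is regular, then, uniformly in $n$ and for $t$ in bounded sets,
\[
\|\NN_n^{1/2}\tPsi_n(t)\|+\|\cL\tPsi_n(t)\|\leq C .
\]
For the Pauli-Fierz model with $\nu=1$, the expectation of $\dG_n(\omega)$ in $\tPsi_n(t)$ is bounded as well.
\end{lemma}

\begin{proof}
We drop the index $n$ and take $t\geq0$, negative times being identical. The operators in the statement commute with $F$, so we may work with $\Psi(t)=e^{-itH}\Psi$. Denoting expectations in this vector by $\langle\,\cdot\,\rangle_t$, set
\[
b(t):=\langle\NN+1\rangle_t,\qquad y(t):=\|\cM\Psi(t)\|^2+b(t).
\]
By regularity, $y(0)\leq C$.

\emph{The number operator.} Let $\NN^\Lambda:=\min(\NN,\Lambda)$ and $b_\Lambda(t):=\langle\NN^\Lambda+1\rangle_t$. A shift of $\NN$ by $\pm\eps$ changes $\NN^\Lambda$ by at most $\eps$, and not at all where $\NN\geq\Lambda+\eps$. Hence, by \eqref{eq:fock},
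\begin{equation}\label{eq:comm}
\big\|[\varphi(g(x)),\NN^\Lambda]\Phi\big\|\leq C\eps\,\|g\|_\infty\|(\NN^\Lambda+1)^{1/2}\Phi\| .
\end{equation}
In the Nelson model, $\NN^\Lambda$ preserves the core of $H$ and has a bounded commutator with $H$, so $\dot b_\Lambda=\langle i[V,\NN^\Lambda]\rangle_t$. In the singular models it is bounded on $\QQ$, so $\dot b_\Lambda=-2\Im q(\Psi(t),\NN^\Lambda\Psi(t))$. With $\pi_j:=-i\nabla_j+\bm A(x_j)$, this reads
\begin{align*}
\dot b_\Lambda&=-2\sum_j\Im\bip{\pi_j\Psi(t)}{[\bm A(x_j),\NN^\Lambda]\Psi(t)}&&\text{(Pauli-Fierz)},\\
\dot b_\Lambda&=\sum_j\Big(\langle i[\varphi(\phi_<(x_j)),\NN^\Lambda]\rangle_t+2\Im\bip{\nabla_j\Psi(t)}{[\varphi(\bm g(x_j)),\NN^\Lambda]\Psi(t)}\Big)&&\text{(polaron)}.
\end{align*}
In all cases \eqref{eq:comm} gives
\[
|\dot b_\Lambda|\leq C\eps\,b_\Lambda^{1/2}\,\|D\Psi(t)\| ,
\]
where $D$ stands for $1$, $(\pi_j)_j$ and $(1,\nabla)$ in the three models respectively. At fixed $\eps$, the norms $\|D\Psi(t)\|$ and $\|\cM\Psi(t)\|$ are bounded in $t$ by energy conservation. Therefore $b_\Lambda$ is locally bounded uniformly in $\Lambda$, and $b$ and $y$ are locally bounded. Since $\|D\Psi(t)\|^2\leq Cy(t)$, integrating and letting $\Lambda\to\infty$ gives
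\begin{equation}\label{eq:number}
|b(t)-b(0)|\leq C\eps\int_0^t\diff s\,y(s).
\end{equation}
In the Nelson model $y\leq2b$, and Gronwall's lemma ends the proof.

\emph{The energy.} In the singular models, \eqref{eq:fock} gives $|\langle V\rangle_t|\leq\frac12\|\cS\Psi(t)\|^2+Cb(t)$. Conservation of $\langle\cS^2+V+F\rangle_t$ and \eqref{eq:number} then imply
\begin{equation}\label{eq:energy}
\tfrac12y(t)+\langle F\rangle_t-\langle F\rangle_0\leq C+C\eps\int_0^t\diff s\,y(s).
\end{equation}
For the polaron, $\langle F\rangle_t-\langle F\rangle_0=\nu(\eps)(b(t)-b(0))$. This is at least $-C\int_0^ty$, by \eqref{eq:number} and $\eps\nu(\eps)\leq C$. Gronwall's lemma gives $y\leq C$, as required.

For the Pauli-Fierz model, $\langle F\rangle_t\geq0$ and $\langle F\rangle_0\leq C/\eps$, so Gronwall's lemma gives $y(t)+\langle F\rangle_t\leq C/\eps$. Inserting this in \eqref{eq:number} we find $b\leq C$. Finally $\langle\dG(\omega)\rangle_t\leq C/(\eps\nu(\eps))$, which is bounded if $\nu=1$.
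\end{proof}

\begin{lemma}[Duhamel formula]\label{lem:duhamel}\mbox{}\\
Let $(\Psi_n)$ be regular, $z\in\hh_0$, $\psi\in\dom(\cM)$ and $\psi(s):=\cU_s(z)\psi$. If $\xi_n\in\dom(F_n)\subset\FF_n$ has finitely many bosons, then
\[
\bip{\psi(t)\otimes\xi_n}{\tPsi_n(t)}-\bip{\psi\otimes\xi_n}{\Psi_n}
=-i\int_0^t\diff s\,\bip{\cL^{-1}\big(V_n(s)-\cV_s(z)\big)\psi(s)\otimes\xi_n}{\cL\tPsi_n(s)} .
\]
\end{lemma}

\begin{proof}
Let $\cP_m:=\one_{\cK_0\leq m}$. The vector $\cP_m\psi(s)\otimes e^{-isF_n}\xi_n$ is $C^1$ in $s$. It lies in the core of $H_n$ for the Nelson model, and in $\QQ_n$ for the others. We may thus differentiate its inner product with $e^{-isH_n}\Psi_n$. The terms with $\cK_0$ and $F_n$ cancel, leaving
\[
\frac{\diff}{\diff s}\bip{\cP_m\psi(s)\otimes\xi_n}{\tPsi_n(s)}
=-i\bip{\cL^{-1}\big(V_n(s)\cP_m-\cP_m\cV_s(z)\big)\psi(s)\otimes\xi_n}{\cL\tPsi_n(s)} .
\]
Integrate and let $m\to\infty$. Dominated convergence applies by \eqref{eq:structure}, since $\cP_m$ commutes with $\cL$ and $\cM$.
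\end{proof}

\section{The Limit of Evolved Wave Functions}\label{sec:evolved}

We can now prove the analogue of Theorem \ref{thm:main} for vectors.

\begin{proposition}[Evolution of the limit wave function]\label{prop:evolution}\mbox{}\\
Let $(\Psi_n)$ be bounded and tight. In the singular models, assume also that the expectations $\ip{\Psi_n}{(\cS^2+\dG_n(\omega))\Psi_n}$ are bounded. Then, for every $t\in\R$, the sequence $(\tPsi_n(t))$ is tight. Its limit wave function $u_t$ vanishes a.e.\ outside $\hh_0$ and satisfies
\begin{equation}\label{eq:evolution}
u_{t,\beta}(z)=\cU_t(z)\,u_{0,\beta}(z)\qquad\text{for every $\beta$ and $\rho_\beta$-a.e.\ }z\in\hh_0 .
\end{equation}
\end{proposition}

\begin{proof}
The sequence $(\one_{\NN_n\leq R}\Psi_n)$ is regular, and it tends to $(\Psi_n)$ uniformly in $n$ as $R\to\infty$. The evolution is unitary and the projection onto $\EE$ is a contraction, so all the conclusions pass to this limit. We may therefore assume that $(\Psi_n)$ is regular. Tightness and the vanishing outside $\hh_0$ then follow from Lemma \ref{lem:apriori} and Proposition \ref{prop:expect}(b).

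To prove \eqref{eq:evolution}, take $t\geq0$ for definiteness. Fix $\beta$ and drop it from the notation. Fix also $\psi\in\dom(\cM)$ and a Borel set $B$ which is bounded in $\hh_0$. Let $\zeta:B\to B$ be a Borel map with finitely many values $z_1,\dots,z_J$, and let $\xi_j\in L^2(\rho)$ be the indicator function of $\zeta^{-1}(\{z_j\})$. Choose truncated representatives $(\xi_{j,n})_n$ of the $\xi_j$. After a change of norm at most $1/n$, we may suppose that $\xi_{j,n}\in\dom(F_n)$.

Apply Lemma \ref{lem:duhamel} to each pair $(z_j,\xi_{j,n})$, sum over $j$, and use the bound on $\cL\tPsi_n(s)$ from Lemma \ref{lem:apriori}. Taking $\Lim$, we obtain
\begin{equation}\label{eq:frozen}
\bigg|\int_B\diff\rho(z)\Big(\bip{\cU_t(\zeta(z))\psi}{u_t(z)}-\ip{\psi}{u_0(z)}\Big)\bigg|\leq C\,\Lim\int_0^t\diff s\,\|r_n(s)\| ,
\end{equation}
where
\[
r_n(s):=\sum_{j=1}^J\cL^{-1}\big(V_n(s)-\cV_s(z_j)\big)\,\cU_s(z_j)\psi\otimes\xi_{j,n} .
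\]
By Lemma \ref{lem:interaction} the functions $r_n$ are bounded and equicontinuous. Their Riemann sums thus converge uniformly in $n$, and $\Lim$ can be moved inside the time integral. By the same lemma, the class $[r_n(s)]$ is the function
\[
z\longmapsto\one_B(z)\,\cL^{-1}\big(\cV_s(z)-\cV_s(\zeta(z))\big)\,\cU_s(\zeta(z))\psi .
\]
Using \eqref{eq:lipschitz} and \eqref{eq:effective}, we conclude that the right side of \eqref{eq:frozen} is at most
\[
C\Big(\int_B\diff\rho(z)\,\|z-\zeta(z)\|_\hh^2\Big)^{1/2},
\]
with $C$ independent of $\zeta$.

Since $\hh$ is separable, we can let $\zeta$ tend pointwise to the identity of $B$. By \eqref{eq:effective} and dominated convergence,
\[
\int_B\diff\rho(z)\,\bip{\psi}{\cU_t(z)^\dagger u_t(z)-u_0(z)}=0 .
\]
As $B$ is arbitrary and $\dom(\cM)$ contains a countable dense subset of $\HH$, \eqref{eq:evolution} follows.
\end{proof}

\section{Conclusion: Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

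Let $\Psi_n\in\HH\otimes\FF_n$ purify $\Gamma_{\eps_n}$. By \eqref{A1}, $\|\one_{\NN_n>R}\Psi_n\|^2\leq CR^{-\delta}$. Together with \eqref{A1p} in the singular models, this shows that Proposition \ref{prop:evolution} applies. Let $u_t$ be as in that proposition.

\begin{proof}[Proof of (i)]
Set $G_n(\eta,\cB):=\ip{\Psi_n}{\cB\otimes W_n(\eta)\Psi_n}$, for $\eta\in\hh$ and $\cB$ compact. By Proposition \ref{prop:expect}(a) and \eqref{eq:measure},
\begin{equation}\label{eq:timezero}
\Lim G_n(\eta,\cB)=\tr_\HH\big(\widehat\mm_{u_0}(\eta)\cB\big).
\end{equation}
The pairs $(\eta,\cB)$ form a separable metric space, on which the $G_n$ are equicontinuous by \eqref{eq:weyl} and tightness. Take a dense sequence in this space. Choose $n_1<n_2<\cdots$ so that $G_{n_k}$ is within $1/k$ of $\Lim G_n$ at the first $k$ points of the sequence. Then $G_{n_k}$ converges everywhere to the right side of \eqref{eq:timezero}, that is, $\Gamma_{\eps_{n_k}}\to\mm_{u_0}$.
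\end{proof}

\begin{proof}[Proof of (ii)]
If $\Gamma_{\eps_n}\to\mm$, then \eqref{eq:timezero} shows that $\mm$ and $\mm_{u_0}$ have the same Fourier transform, so they coincide. In particular, $\mu$ is carried by $\hh_0$.

Fix $t$, $\eta$ and a compact $\cB$. We have $e^{itF_n}W_n(\eta)e^{-itF_n}=W_n(\eta_n)$, where $\eta_n:=e^{it\nu_n\omega}\eta$ tends to $\eta_t:=e^{it\nu\omega}\eta$. Propositions \ref{prop:expect}(a) and \ref{prop:evolution}, followed by \eqref{eq:measure} and \eqref{eq:mt}, give
\begin{equation}\label{eq:final}
\begin{split}
\Lim\Tr\big(\Gamma_{\eps_n}(t)\,\cB\otimes W_n(\eta)\big)
&=\Lim\bip{\tPsi_n(t)}{\cB\otimes W_n(\eta_n)\tPsi_n(t)}
=\ip{u_t}{\cB e_{\eta_t}u_t}\\
&=\bip{u_0}{\cU_t(\cdot)^\dagger\cB\,\cU_t(\cdot)\,e_{\eta_t}u_0}
=\tr_\HH\big(\widehat\mm_t(\eta)\cB\big).
\end{split}
\end{equation}
The last expression does not depend on the ultrafilter. Hence it is the limit of the whole sequence, and $\Gamma_{\eps_n}(t)\to\mm_t$.
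\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
By \eqref{eq:evolution}, $\|u_t\|^2=\|u_0\|^2=\mu(\hh)=1$. The unit vector $[\tPsi_n(t)]$ therefore equals its projection $u_t\in\EE$. For any bounded $\cB$, the operator $[\cB\otimes W_n(\eta_n)]$ acts on $\EE$ as $\cB e_{\eta_t}$, by Proposition \ref{prop:spectral}. Thus \eqref{eq:final} holds for such $\cB$ too.
\end{proof}

\end{document}
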